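# A dimension-counting proof of the Goyal–Rademacher bound on Pareto optima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal and Rademacher proved that $d$ linear objectives on $\{0,1\}^n$, with independent coefficients drawn from symmetric densities, have at least $2^{1-d}\sum_{k<d}\binom{n-1}{k}$ Pareto optima in expectation. Their proofs quote the vertex count of a generic zonotope or Wendel's theorem. We give a self-contained two-step proof of a slightly stronger statement, using only a union bound and elementary linear algebra. The same argument gives a high-probability bound and improves their knapsack bound from $\Omega_d(n^{d-1.5})$ to $\Omega_d(n^d)$.

## 1. Background and statement

Let $n,d\ge1$, and let $V$ be a real $d\times n$ matrix with columns $v_1,\dots,v_n$. Inequalities between vectors are coordinatewise. For $x,y\in\{0,1\}^n$, say that $y$ *dominates* $x$ if $Vy\ge Vx$ and $Vy\ne Vx$. The *Pareto set* $P(V)$ consists of the undominated points of $\{0,1\}^n$.

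**Theorem A** (Goyal and Rademacher [1, Theorem 1.1]). *If the entries of $V$ are independent and have densities symmetric about $0$, not necessarily identical, then*
$$
\mathbb E\,|P(V)|\ \ge\ \frac1{2^{d-1}}\sum_{k=0}^{d-1}\binom{n-1}{k}.
$$

### Previous proofs

The simplest earlier proofs that I know are the two in [1]; see also the journal version with Brunsch and Röglin [2].

- The first passes to the convex hull of the points $Vx$. By a lemma of Bentley, Kung, Schkolnick and Thompson [3], each vertex is Pareto-optimal after some change of signs of the objectives. The proof then quotes the number of vertices of a zonotope in general position.
- The second relaxes the cube to a cone, applies convex separation, and quotes Wendel's formula [4] for the probability that symmetric random points lie in a halfspace.

In both, the binomial sum comes from the quoted result. Each quoted result is a form of Schläfli's count of the regions of a generic hyperplane arrangement, classically proved by induction on the dimension and the number of hyperplanes. Kabluchko and Tarasov [5] recently gave a different proof of Wendel's formula by a deformation argument.

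### What is new

Call $V$ *tie-free* if $Vx$ and $Vy$ differ in every coordinate for all distinct $x,y\in\{0,1\}^n$. Let $\mathcal D$ be the set of the $2^{d-1}$ matrices $\operatorname{diag}(\pm1,\dots,\pm1,1)$.

**Theorem 1.** *Let $V$ be a random $d\times n$ matrix that is almost surely tie-free. Suppose that $DV$ has the same distribution as $V$ for every $D\in\mathcal D$. Then*
$$
\mathbb E\,|P(V)|\ \ge\ \frac1{2^{d-1}}\sum_{k=0}^{d-1}\binom{n}{k}.
$$

This contains Theorem A. Under the hypotheses of that theorem, negating rows preserves the distribution. For $x\neq y$, each coordinate of $V(x-y)$ is a nontrivial linear combination of independent variables with densities, so $V$ is almost surely tie-free. In particular $x\mapsto Vx$ is injective, so counting Pareto-optimal points $x$ is the same as counting their images $Vx$, as [1] does. Finally, $\binom nk\ge\binom{n-1}k$.

The main contribution is the proof, which is contained entirely in Section 2. Section 3 compares it with earlier work. Section 4 gives three further consequences, none of which is needed for Theorem A.

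## 2. Proof of Theorem 1

Call $S\subseteq[n]=\{1,\dots,n\}$ *balanced* for $V$ if some nonzero vector $u\ge0$ satisfies $u\cdot v_j=0$ for all $j\in S$.

**Step 1. Every set $S$ with $|S|<d$ is balanced with probability at least $2^{1-d}$.**

Since $|S|<d$, some nonzero $w\in\mathbb R^d$ is orthogonal to all $v_j$ with $j\in S$, and we may take $w_d\ge0$. Choose $D\in\mathcal D$ with $Dw\ge0$. Then $Dw\cdot Dv_j=w\cdot v_j=0$ for $j\in S$. So $S$ is always balanced for at least one of the $2^{d-1}$ identically distributed matrices $DV$. The union bound gives the claim.

**Step 2. A tie-free matrix has at least as many Pareto optima as balanced sets.**

For each balanced $S$, fix a vector $u$ as in the definition, and define a function on $\{0,1\}^n$ by
$$
f_S(x)=\prod_{j\notin S:\ u\cdot v_j\ge0}x_j\ \prod_{j\notin S:\ u\cdot v_j<0}(x_j-1).
$$
If $f_S(x)\ne0$, then $x_j=1$ whenever $u\cdot v_j>0$, and $x_j=0$ whenever $u\cdot v_j<0$. Hence $x$ maximizes $u\cdot Vx=\sum_j(u\cdot v_j)x_j$. A point dominating $x$ would be strictly better in every objective, since there are no ties, and would give a larger value of this sum. Thus $f_S$ vanishes outside $P(V)$.

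Each $f_S$ is the monomial $\prod_{j\notin S}x_j$ plus terms of lower degree. These leading monomials are distinct, so any nontrivial linear combination of the $f_S$ is a nonzero multilinear polynomial. Such a polynomial is a nonzero function on $\{0,1\}^n$: evaluate it at the indicator vector of one of its lowest-degree monomials.

So the $f_S$ are linearly independent in the space of functions vanishing outside $P(V)$. This space has dimension $|P(V)|$, which proves the claim.

**Conclusion.** By Step 2 and then Step 1,
$$
\mathbb E\,|P(V)|\ \ge\ \sum_{S\subseteq[n]}\Pr[S\text{ is balanced}]\ \ge\ 2^{1-d}\sum_{k=0}^{d-1}\binom nk.\qquad\blacksquare
$$

## 3. Comparison and credit

The binomial sum now appears simply as the number of sets of fewer than $d$ columns. The proof uses no convex hull, separation theorem, count of regions or induction, and it does not need the columns to be in general position.

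The argument also applies where the vertex count gives no useful bound. Let each row of $V$ be $\pm(1,2,4,\dots,2^{n-1})$, with one independent fair sign per row. Theorem 1 applies to this matrix. Yet the convex hull of the points $Vx$ is a segment, with only two vertices.

The individual ingredients have precedents.

- Averaging over signs of the objectives comes from [3] and [1].
- Finding Pareto optima by maximizing weighted sums is standard.
- The dimension count in Step 2 proves the "reverse Sauer" inequality, stated as Lemma 2 below; see Bollobás and Radcliffe [6]. Moran and Rashtchian [7] give a closely related polynomial proof of it.
- The connection between Sauer-type inequalities and generic arrangements appears in Gärtner and Welzl [8] and in [7].

What is new, to my knowledge, is to apply the dimension count directly to the Pareto set through balanced sets. This is what removes the geometry.

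## 4. Further consequences

An *$S$-subcube* of $\{0,1\}^m$ is obtained by fixing the coordinates outside $S$ and leaving those in $S$ free. We record the dimension count for reuse.

**Lemma 2.** *Let $\mathcal A$ be a family of subsets of $[m]$. If $F\subseteq\{0,1\}^m$ contains an $S$-subcube for every $S\in\mathcal A$, then $|F|\ge|\mathcal A|$.*

*Proof.* Choose one such subcube for each $S$. Its indicator function vanishes outside $F$ and equals $\pm\prod_{j\notin S}x_j$ plus terms of lower degree. As in Step 2, these functions are linearly independent. ∎

### A sharper bound

**Proposition 3.** *Under the hypotheses of Theorem 1,*
$$
\mathbb E\,|P(V)|\ \ge\ \frac1{2^{d-1}}\sum_{k=0}^{d-1}\binom{n+d-1}{k}.
$$
*For $d=2$ and every $n$, equality holds for some distributions allowed in Theorem A.*

*Proof.* Fix $S$ with $|S|=s<d$. Let $F$ be the set of $D\in\mathcal D$ such that $S$ is balanced for $DV$, and view $\mathcal D$ as a cube of dimension $d-1$.

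If $I\subseteq[d-1]$ and $s+|I|<d$, then in Step 1 we may also require $w_i=0$ for $i\in I$. The signs $D_{ii}$ with $i\in I$ are then free, so $F$ contains an $I$-subcube. By Lemma 2,
$$
2^{d-1}\Pr[S\text{ is balanced}]=\mathbb E|F|\ \ge\ \sum_{r=0}^{d-1-s}\binom{d-1}{r}.
$$
Sum over $S$, and apply Step 2 and Vandermonde's identity $\sum_{s+r=k}\binom ns\binom{d-1}r=\binom{n+d-1}k$.

For $d=2$ the bound is $1+n/2$. To attain it, take $|V_{1j}|$ uniform on $(j,j+1)$ and $|V_{2j}|$ uniform on $(n-j,n-j+1)$, with fair signs and all choices independent. If the two entries of column $j$ have the same sign, then $x_j$ is forced in every Pareto optimum.

Let $m$ be the number of remaining columns, so $\mathbb E\,m=n/2$. Replacing $x_j$ by $1-x_j$ negates column $j$ and translates all objective vectors equally. We may therefore assume that the remaining columns are $(a_j,-b_j)$, with $a_j>0$ increasing and $b_j>0$ decreasing in $j$. Among the choices of exactly $k$ of these columns, choosing the last $k$ dominates every other choice. Hence $|P(V)|\le m+1$, and so $\mathbb E|P(V)|\le 1+n/2$. ∎

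### A high-probability bound

**Proposition 4.** *Assume the hypotheses of Theorem 1, with independent columns and $2\le d\le n+1$. For every $t>0$,*
$$
\Pr\left[\,|P(V)|\le(2^{1-d}-t)\binom n{d-1}\right]\ \le\ \exp\left(-\frac{2t^2n}{(d-1)^2}\right).
$$

*Proof.* Let $Y$ be the fraction of the $(d-1)$-subsets of $[n]$ that are balanced. Step 1 gives $\mathbb EY\ge2^{1-d}$, and Step 2 gives $|P(V)|\ge Y\binom n{d-1}$ almost surely. Changing one column affects only the subsets containing it, so it changes $Y$ by at most $c=(d-1)/n$.

McDiarmid's inequality [9] states that a function $Y$ of $n$ independent variables, which changes by at most $c$ when one variable changes, satisfies $\Pr[Y\le\mathbb EY-t]\le\exp(-2t^2/(nc^2))$. The claim follows. ∎

### The knapsack problem

Consider $n$ items of weight $1$, each with $d$ profits, where all profits are independent and uniform on $[0,1]$. The $d$ total profits are maximized and the total weight is minimized. Goyal and Rademacher [1, Theorem 1.3] proved that the expected number of Pareto optima is $\Omega_d(n^{d-1.5})$.

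**Proposition 5.** *In this model, the expected number of Pareto optima is at least*
$$
\frac1{2^{d-1}}\sum_{k=0}^{d}\binom nk=\Omega_d(n^d).
$$

*Proof.* Let $Q$ be the $d\times n$ profit matrix, with columns $q_j$. It is almost surely tie-free. Call $S$ *level* if, for some nonzero $u\ge0$, the value $u\cdot q_j$ is the same for all $j\in S$.

For $|S|\le d$, this asks that $u$ be orthogonal to at most $d-1$ differences $q_j-q_{j'}$. Replacing every entry $q$ in one row of $Q$ by $1-q$ preserves the distribution of $Q$ and negates that coordinate of every difference. So Step 1, applied to these differences, shows that $S$ is level with probability at least $2^{1-d}$.

Suppose that $Q$ is tie-free and $S$ is level. Let $\lambda\ge0$ be the common value of $u\cdot q_j$ on $S$, with $\lambda=0$ if $S$ is empty. The maximizers of
$$
u\cdot Qx-\lambda\sum_jx_j=\sum_j(u\cdot q_j-\lambda)x_j
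$$
contain an $S$-subcube, because the coefficients indexed by $S$ vanish. Every maximizer is Pareto-optimal: a dominating solution would have all profits strictly larger and no larger weight, and hence a larger value.

By Lemma 2, there are at least as many Pareto optima as level sets. Taking expectations completes the proof. ∎
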